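\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}

\title{Contact Actions, Closed Geodesics and Rigidity of Howe Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the actions of $\mathfrak{sl}(2,\R)$ on closed cooriented contact manifolds whose orbits are transverse to the contact distribution.
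The nondegenerate positive ones correspond to Riemannian manifolds that refocus all their geodesics, together with a Killing field.
We deduce that the oscillator actions of $\mathfrak{sp}(2r,\R)$, $\mathfrak{su}(r,r)$ and $\so^*(4r)$ on the contact sphere can be deformed only by twisting with an element of the Howe dual algebra.
This follows from a global rigidity theorem, which is equivalent to the theorem that Wiedersehen manifolds are round.
By contrast, the deformations of the Kepler action are parametrized by Zoll metrics with a Killing field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dual pairs entered geometry from two directions: Weinstein's work on Poisson manifolds~\cite{We83}, and Howe's work on the oscillator representation~\cite{Howe}, whose classical counterpart goes back to~\cite{KKS}.
Blaga, Salazar, Tortorella and Vizman~\cite{BSTV} carried the notion to contact geometry.
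They showed that a free and proper contact action of a connected Lie group, with orbits transverse to the contact distribution, gives a contact dual pair.
One of its legs is a moment map with values in the Jacobi manifold $\mathbb P(\g^*)$.
They also proposed to study Morita equivalence in this setting.

On a closed manifold only compact groups act properly.
The basic example of a dual pair, however, has a non-compact member.
This raises two questions.
Which closed contact manifolds have a moment map to $\mathbb P(\g^*)$ when $\g$ is not compact?
And can the non-compact member of a Howe pair be deformed as a contact action?
We answer the first question for $\mathfrak{sl}(2,\R)$, and the second for the Howe pairs of tube type with a compact member.
Both answers lead to Riemannian manifolds all of whose geodesics are closed.

{\bf The oscillator action and its twists.}
Let $N\geq2$, and give $\R^{2N}$ the symplectic form $\rmd p\wedge\rmd q$.
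The functions
\begin{equation}\label{eq:osc}
e=\tfrac12|q|^2,\qquad h=q\cdot p,\qquad f=\tfrac12|p|^2
\end{equation}
span a copy of $\mathfrak{sl}(2,\R)$, which acts on the standard contact sphere $S^{2N-1}$.
We call this the \emph{oscillator action}.
Its centralizer among quadratic forms is $\so(N)$, with Hamiltonians $m_\beta=p\cdot\beta q$.
More generally, let $\g\subset\mathfrak{sp}(2N,\R)$ be a semisimple subalgebra containing $e,h,f$, and let $\g'\subset\so(N)$ be its centralizer.
The main examples of $(\g,\g')$ are the Howe pairs
\begin{equation}\label{eq:howe}
(\mathfrak{sp}(2r,\R),\so(j)),\qquad(\mathfrak{su}(r,r),\mathfrak u(j)),\qquad(\so^*(4r),\mathfrak{sp}(j)),
\end{equation}
with $r\geq1$ in the first case and $r\geq2$ in the other two.
(Their moment maps are singular, so they are not contact dual pairs in the strict sense of~\cite{BSTV}.)

Each $\beta\in\g'$ deforms the action of $\g$.
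One keeps the linear action on $\R^{2N}\setminus0$, and divides by the flow of the Liouville field
\begin{equation}\label{eq:twist}
Z_\beta=\tfrac12(q\partial_q+p\partial_p)+\X_{m_\beta}
\end{equation}
instead of the radial one.
By Gray stability the quotient is again the standard contact sphere.
We call the resulting action the \emph{twist} by $\beta$.

{\bf Rigidity and flexibility.}
The main result of the paper is that there are no other deformations.
\emph{Every contact action of $\g$ on $S^{2N-1}$ which is $C^2$-close to the linear one is smoothly conjugate to a twist by an element of $\g'$} (Theorem~\ref{thm:local}).
So one member of a Howe pair parametrizes all the deformations of the other.
This holds even in real rank one.

Behind this lies a global statement (Theorem~\ref{thm:global}).
Let $\mathrm{SL}(2,\R)$ act on a closed connected contact manifold of dimension at least three.
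Assume that $\mathrm{SO}(2)$ acts freely with positive Hamiltonian, and that the Hamiltonian $f$ is Morse--Bott along its zero set.
Then the manifold is the standard sphere and the action is a twist of the oscillator action.
Moreover, every finite-dimensional Lie algebra of contact vector fields containing this $\mathfrak{sl}(2,\R)$ becomes linear.

The proof has three steps.
First, Theorem~\ref{thm:slice} classifies all transverse actions of $\mathfrak{sl}(2,\R)$ by pairs of Liouville manifolds, using a Morita equivalence.
Second, Theorem~\ref{thm:besse} identifies the positive actions satisfying the Morse--Bott condition.
They correspond to pairs formed by a Killing field and a closed Riemannian manifold in which the geodesics leaving any point meet again at time $\pi$.
Third, freeness of the circle action makes this manifold a Wiedersehen manifold, and these are round.
When the centre of $\mathrm{SL}(2,\R)$ acts trivially, the last step fails, and so does rigidity.
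The standard action on the Kepler manifold $S^*S^{n+1}$ has an infinite-dimensional space of deformations, given by the Zoll metrics on $S^n$ (Theorem~\ref{thm:kepler}).

{\bf Earlier work and limitations.}
Twisting a linear action on a sphere by a commuting one-parameter group is due to Uchida~\cite{Uchida}.
The local rigidity theorems surveyed in~\cite{Fisher} mostly concern higher rank groups and lattices acting on homogeneous spaces, and we know of none that covers the actions above.
The slice we use is Kostant's~\cite{Kostant}, with its Kazhdan action~\cite{GG}.
For complex groups the associated groupoid is the universal centralizer (see~\cite{Ginzburg}), and the equivalence of categories we apply is Xu's~\cite{Xu91,Xu04}.
That $\mathfrak{sl}(2,\R)$ acts infinitesimally on the cotangent bundle of a metric cone is familiar from conformal mechanics~\cite{Papa}.
The transitive Hamiltonian actions of $\mathrm{SL}(2,\R)$ are described in~\cite{Gonera}.
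The linearization in Appendix~\ref{sec:lin} is a variant of arguments of Sternberg~\cite{Sternberg} and Nagano~\cite{Nagano}.

We use the Wiedersehen theorem and do not reprove it.
We do not know whether the Morse--Bott assumption can be dropped from the global theorem; in the local theorem it holds automatically.
Howe pairs that are not of tube type, such as $(\mathfrak{su}(a,b),\mathfrak u(j))$ with $a\neq b$, are not treated.

{\bf Structure of the paper.}
Section~\ref{sec:review} fixes conventions and states the results we quote.
Section~\ref{sec:slice} classifies the transverse actions of $\mathfrak{sl}(2,\R)$.
Section~\ref{sec:positive} relates positive actions to closed geodesics.
Section~\ref{sec:rigidity} proves the rigidity theorems and treats the Kepler action.
Appendix~\ref{sec:lin} contains the linearization of Liouville fields.

\section{A Review of Contact Actions and Closed Geodesics}
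\label{sec:review}

This section collects the background material.
All objects are smooth, and all contact structures are cooriented.

\subsection{Contact actions}

On a symplectic manifold we set $\iota_{\X_u}\omega=-\rmd u$ and $\{u,v\}=\X_u(v)$, so that $\{p,q\}=1$ for $\omega=\rmd p\wedge\rmd q$.
A \emph{Liouville field} is a vector field $Z$ with $\mathcal L_Z\omega=\omega$.
It is equivalent to the primitive $\lambda=\iota_Z\omega$.

We describe a closed contact manifold $M$ by its symplectization $(X,\omega,Z)$.
The flow of $Z$ is free and proper, with quotient $M$.
Conversely, the quotient of any symplectic manifold by a free and proper Liouville flow is a contact manifold.
Contact vector fields correspond to functions $u$ on $X$ with $Zu=u$, and the Jacobi bracket becomes the Poisson bracket.

A \emph{contact action} of a Lie algebra $\g$ is a Lie algebra morphism from $\g$ to these functions.
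Equivalently, it is a homogeneous Poisson map $\mu:X\to\g^*$.
We often give an element of $\g$ and its Hamiltonian the same name.
Since $M$ is closed, the simply connected group $G$ acts on $X$.
We choose the sign of the bracket on the Lie algebra of $G$ so that $\exp(ta)$ acts as the time $t$ flow of $\X_a$.

The action is \emph{transverse} if its orbits are transverse to the contact distribution.
This means that $\mu$ has no zeros.
Then $\mu:X\to\g^*\setminus0$ is proper, and it induces the moment map $M\to\mathbb P(\g^*)$ of~\cite{BSTV}.
Two actions on $M$ are \emph{$C^2$-close} if the Hamiltonians of a basis of $\g$ are $C^2$-close, as functions on $M$ with respect to a fixed contact form.

\subsection{Slices}

Let $\Sigma\subset\g^*$ be a Poisson transversal, that is, a submanifold meeting the coadjoint orbits transversally and in symplectic submanifolds.
The restriction of the symplectic groupoid $T^*G=G\times\g^*$ to $\Sigma$ is the symplectic groupoid
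\[
\calG=\{(g,\sigma):\sigma\in\Sigma,\ g\sigma\in\Sigma\}\rightrightarrows\Sigma.
\]
The dual pair $G\cdot\Sigma\leftarrow G\times\Sigma\to\Sigma$ is a Morita equivalence between the restriction of $T^*G$ to the open set $G\cdot\Sigma$ and $\calG$.
Recall that a \emph{Hamiltonian $\calG$-space} is a symplectic manifold with a $\calG$-action whose graph is Lagrangian.
We need the following case of Xu's theorem.

\begin{proposition}[\cite{Xu91,Xu04}]\label{prop:xu}
The assignment $X\mapsto Y=\mu^{-1}(\Sigma)$ is an equivalence from the category of Hamiltonian $G$-spaces with $\mu(X)\subset G\cdot\Sigma$ to that of Hamiltonian $\calG$-spaces.
Its inverse is $Y\mapsto(G\times Y)/\calG$.
\end{proposition}

The map $G\times\Sigma\to G\cdot\Sigma$ is a principal $\calG$-bundle.
So, locally over $G\cdot\Sigma$, the map $\mu$ is a pull-back of $Y\to\Sigma$.
In particular $X$ is Hausdorff when $Y$ is, and $\mu:X\to G\cdot\Sigma$ is proper if and only if $Y\to\Sigma$ is proper.

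\subsection{Closed geodesics}

Geodesics have unit speed.

\begin{definition}
A closed Riemannian manifold $(Q,g)$ is \emph{refocusing} if, for every $x\in Q$, the point $\zeta_0(x)=\exp_x(\pi v)$ does not depend on the unit vector $v\in T_xQ$.
\end{definition}

In a refocusing manifold every geodesic satisfies $\gamma(t+\pi)=\zeta_0\gamma(t)=\gamma(t-\pi)$.
So $\zeta_0$ is an involution, and all geodesics have period $2\pi$.
Conversely, if all geodesics of a closed connected manifold are closed, then they have a common period~\cite{Wadsley}.
Rescaling this period to $\pi$ gives a refocusing manifold with $\zeta_0=\mathrm{id}$.
We call a metric \emph{Zoll} if all its geodesics are closed with the same prime period.

\begin{theorem}[\textbf{Wiedersehen Theorem}]\label{thm:wieder}
Let $Q$ be a closed connected Riemannian manifold in which the cut locus of each point is a single point at distance $\pi$.
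Then $Q$ is isometric to the unit sphere.
\end{theorem}

This is trivial in dimension one, and due to Green~\cite{Green} in dimension two.
In higher dimensions it is due to Berger, Kazdan, Weinstein and Yang; see~\cite[Appendices D and E]{Besse} and~\cite{Yang}.

\section{Transverse Actions of $\mathfrak{sl}(2,\R)$}
\label{sec:slice}

This section classifies the transverse contact actions of $\s=\mathfrak{sl}(2,\R)$ on closed manifolds.
We fix a basis with
\[
\{h,e\}=2e,\qquad\{h,f\}=-2f,\qquad\{f,e\}=h,
\]
as in~\eqref{eq:osc}, and we denote the Casimir by $L=4ef-h^2$.
Here $G$ is the universal cover of $\mathrm{SL}(2,\R)$.
Its centre is generated by $\zeta=\exp(\pi(e+f))$.

\begin{definition}
A \emph{quadratic Liouville manifold} $(Y,\lambda,L)$ is an exact symplectic manifold with a proper function $L:Y\to\R$ such that $ZL=2L$, where $Z$ is the Liouville field of $\lambda$.
A \emph{slice datum} consists of:
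\begin{enumerate}[label=(\arabic*)]
\item two quadratic Liouville manifolds $Y_+$ and $Y_-$ of the same dimension, possibly empty;
\item automorphisms $\zeta_\pm$ of $(Y_\pm,\lambda,L)$ which agree on $\{L>0\}$ with the time $\pm\pi$ flow of $\sqrt L$;
\item a diffeomorphism $\kappa:Y_+\cap\{L<0\}\to Y_-\cap\{L<0\}$ preserving $\lambda$ and $L$, with $\kappa\zeta_+=\zeta_-\kappa$.
\end{enumerate}
\end{definition}

Since $L$ is proper, both $Z$ and $\X_L$ are complete.
We write $\phi_t$ for the flow of $Z$ on $Y$.

\begin{theorem}[\textbf{Slice Correspondence}]\label{thm:slice}
Up to isomorphism, transverse contact actions of $\s$ on closed manifolds are in 1-1 correspondence with slice data.
The datum of an action is given by
\[
Y_\pm=\{e=\pm\tfrac12,\ h=0\}\subset X,
\]
with the restrictions of $\lambda$, $L$ and $\zeta$, and with the map $\kappa$ constructed below.
The Liouville field of $Y_\pm$ is $Z-\frac12\X_h$.
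\end{theorem}

\begin{example}[\textbf{The oscillator action}]\label{ex:osc}
For the twist of~\eqref{eq:osc} by $\beta\in\so(N)$, we have $Y_-=\emptyset$ and $Y_+=\{|q|=1,\ q\cdot p=0\}=T^*S^{N-1}$.
Here $L=|p|^2$, the Liouville field is $p\partial_p+\X_{m_\beta}$, and $\zeta_+$ is the antipodal map.
\end{example}

\begin{example}[\textbf{Arbitrary geodesic flows}]
Let $Q$ be any closed Riemannian manifold.
Take $Y_\pm=T^*Q$ and $L=-|p|^2$, with $\zeta_\pm$ and $\kappa$ equal to the identity.
This is a slice datum.
So every geodesic flow occurs, up to time reversal, as the flow of the Casimir for some transverse action, and no rigidity can be expected in general.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $\Sigma_\pm=\{e=\pm\frac12,\ h=0\}\subset\s^*$ and $\Sigma=\Sigma_+\sqcup\Sigma_-$.
Since $\{h,e\}=2e\neq0$ on $\Sigma$, this is a Poisson transversal, and $L$ is a global coordinate on each of the lines $\Sigma_\pm$.
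A nonzero orbit with $L\geq0$ meets $\Sigma$ exactly once, on the line selected by the sign of $e+f$.
An orbit with $L<0$ meets each line once.
Thus $G\cdot\Sigma=\s^*\setminus0$, and Proposition~\ref{prop:xu} applies.
We describe $\calG$, then its Hamiltonian spaces, and then the Liouville flows.

\emph{The groupoid.}
The stabilizer of a nonzero $\sigma$ in $\mathrm{PSL}(2,\R)$ is the one-parameter group generated by $\rmd_\sigma L\in\s$.
Therefore
\[
\Theta:\Z\times T^*\Sigma\to\calG,\qquad(k,s\,\rmd_\sigma L)\mapsto\bigl(\zeta^k\exp(s\,\rmd_\sigma L),\sigma\bigr),
\]
is a groupoid morphism and a local diffeomorphism onto the bundle of isotropy groups.
Over $\{L\leq0\}$ it is injective.
At the point of $\Sigma_\pm$ where $L=1$ we have $\rmd\sqrt L=\pm(e+f)$.
As $\zeta$ is central and $\rmd\sqrt L$ is homogeneous of degree zero, it follows that
\[
\zeta=\exp\bigl(\pm\pi\,\rmd_\sigma\sqrt L\bigr)\qquad\text{for all }\sigma\in\Sigma_\pm\cap\{L>0\}.
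\]
This relation generates the kernel of $\Theta$.
All other arrows of $\calG$ join the two halves of $\Sigma\cap\{L<0\}$.

Set $a_t=\exp(-th/2)$ and $\delta_t\sigma=\rme^ta_t\sigma$.
The flow $\delta_t$ preserves $\Sigma$ and multiplies $L$ by $\rme^{2t}$.
It lifts to the automorphisms
\begin{equation}\label{eq:kazhdan}
(g,\sigma)\mapsto(a_tga_t^{-1},\delta_t\sigma)
\end{equation}
of $\calG$.
Fix once and for all an arrow from $\Sigma_+$ to $\Sigma_-$ over $L=-1$.
Moving it by~\eqref{eq:kazhdan} gives an invariant local bisection $\kappa$ over $\Sigma_+\cap\{L<0\}$.
The bisections $\zeta$ and $\kappa$ are curves in a symplectic surface, so they are Lagrangian.

\emph{Hamiltonian spaces.}
Let $Y=Y_+\sqcup Y_-\to\Sigma$ be a Hamiltonian $\calG$-space.
Then $T^*\Sigma$ acts through the flow of $\X_L$, and $\zeta$ and $\kappa$ act by symplectomorphisms that preserve $L$.
These satisfy the relations in (2) and (3).
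Conversely, such symplectomorphisms commute with the flow of $\X_L$.
The description of $\calG$ shows that, when $L$ is proper, they generate with this flow a unique $\calG$-action.
This action is Hamiltonian, because the action of $T^*\Sigma$ is Hamiltonian and the two Lagrangian bisections act symplectically.

\emph{Liouville flows.}
Suppose that $X$ is the symplectization of a closed manifold, with Liouville flow $\Phi_t$.
Then $\phi_t=a_t\Phi_t$ preserves $Y$ and covers $\delta_t$.
It commutes with $\zeta$, and it commutes with $\kappa$ because $\kappa$ is invariant under~\eqref{eq:kazhdan}.
Its generator is $Z-\frac12\X_h$, and the corresponding primitive is $(\lambda+\frac12\rmd h)|_Y=\lambda|_Y$.
Since $\mu$ is proper, so is $L|_Y$.
We have obtained a slice datum.

Conversely, take a slice datum and form $X=(G\times Y)/\calG$.
The flow $\phi_t$ commutes with $\zeta$ and $\kappa$, and $\phi_t^*\X_L=\rme^t\X_L$.
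So it is equivariant with respect to~\eqref{eq:kazhdan}, and
\[
\Phi_t[g,y]=[ga_t^{-1},\phi_ty]
\]
is a well-defined flow on $X$.
It commutes with $G$, and $\mu\circ\Phi_t=\rme^t\mu$.
Hence $\Phi_t^*\omega$ and $\rme^t\omega$ agree whenever one argument is tangent to a $G$-orbit.
They also agree on $TY$.
As $TY$ and the orbit directions span $TX$ along $Y$, we get $\Phi_t^*\omega=\rme^t\omega$.
Finally $\mu:X\to\s^*\setminus0$ is proper and homogeneous.
So $\Phi_t$ is free and proper, with compact quotient.
The two constructions are inverse to each other.
\end{proof}

\section{Positive Actions and Closed Geodesics}
\label{sec:positive}

This section studies the actions in which the elliptic element generates a Reeb flow.
Under a Morse--Bott condition, Theorem~\ref{thm:besse} translates them into Riemannian geometry.

A contact action of $\s$ is \emph{positive} if $e+f>0$.
Every coadjoint orbit meeting $\Sigma_-$ contains points with $e+f\leq0$.
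So a transverse action is positive exactly when $Y_-=\emptyset$.
In that case $L\geq0$, and therefore $e\geq0$ and $f\geq0$.
We then write $Y$ for $Y_+$.

\begin{definition}
A positive action is \emph{nondegenerate} if the zero set of $f$ is a submanifold of $M$ along which the normal Hessian of $f$ is nondegenerate.
\end{definition}

The flows of $e$ and $h$ identify $\{e>0\}\subset X$ with $\R_{>0}\times\R\times Y$.
The first two coordinates are $e$ and $h$, and
\[
f=\frac{h^2+L}{4e}.
\]
The zeros of $f$ lie in $\{e>0\}$.
Thus an action is nondegenerate if and only if $L$ is Morse--Bott along $\{L=0\}\subset Y$.
Moreover, this set is identified with the zero set of $f$ in $M$.

\begin{theorem}[\textbf{Geodesic Correspondence}]\label{thm:besse}
Let $n\geq1$.
Up to isomorphism, there is a 1-1 correspondence between
\begin{itemize}
\item nondegenerate positive actions of $\s$ on closed contact manifolds $M^{2n+1}$, and
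\item triples $(Q,g,\beta)$, where $(Q,g)$ is a refocusing $n$-manifold and $\beta$ is a Killing field.
\end{itemize}
Here $Q$ is the zero set of $f$, and it is connected if and only if $M$ is.
The submanifold $\{h=0,\ e=f\}\subset M$ is the unit cotangent bundle of $Q$, and $e+f$ generates the geodesic flow on it.
The action integrates to $\mathrm{SL}(2,\R)$, and $-1$ acts trivially if and only if $\zeta_0=\mathrm{id}$.
\end{theorem}

By Example~\ref{ex:osc}, the twist of the oscillator action by $\beta$ corresponds to the unit sphere $S^{N-1}$ with the Killing field $\beta$.
In particular, two twists are isomorphic only if the two elements of $\so(N)$ are conjugate under $\mathrm O(N)$.

\begin{example}[\textbf{The Kepler action}]\label{ex:kepler}
Let $n\geq2$.
On $X=T^*S^{n+1}\setminus0$, write $\xi$ for the covector and $x_0$ for the height function, and put
\[
e=|\xi|(1+x_0),\qquad h=2\,\xi(\nabla x_0),\qquad f=|\xi|(1-x_0).
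\]
The relations of $\s$ follow from $\ddot x_0=-x_0$ along geodesics and $x_0^2+|\nabla x_0|^2=1$.
This action on $S^*S^{n+1}$ is positive and nondegenerate, and $Q$ is the fibre over the north pole.
Every orbit of $e+f=2|\xi|$ has prime period $\pi$.
The action commutes with $\mathrm{SO}(n+1)$.
So $Q$ is the round sphere of radius $\frac12$, and $\beta=0$.
\end{example}

\begin{example}[\textbf{A degenerate action}]
Take $Y=\mathbb C^n$ with its radial Liouville field, and $L=c|z|^4$ with $c>0$.
The flow of $\sqrt L$ is linear, so it extends over the origin.
This gives a positive action which is not nondegenerate.
\end{example}

We begin the proof of Theorem~\ref{thm:besse} by locating the zero set of $L$.

\begin{lemma}\label{lem:lagr}
Let $(Y^{2n},\lambda,L)$ be a quadratic Liouville manifold, with $L\geq0$ Morse--Bott along $Q=\{L=0\}$.
Then $Q$ is Lagrangian.
\end{lemma}

\begin{proof}
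For $x\in Q$, let $B_x$ be the linearization of $\X_L$ at $x$.
Its kernel is $T_xQ$, and its image is $(T_xQ)^{\perp\omega}$.
Since $\phi_t^*\X_L=\rme^t\X_L$, the operator $B_{\phi_tx}$ is conjugate to $\rme^tB_x$.
As $Q$ is compact, $B_x$ is nilpotent.
It is also skew with respect to the Hessian of $L$, which is positive definite on $T_xY/T_xQ$.
So it induces the zero operator on this quotient, which means that $(T_xQ)^{\perp\omega}\subset T_xQ$.
Thus every component of $Q$ has dimension $k\geq n$.

On the other hand, the Liouville flow gives $\operatorname{vol}\{L\leq\varepsilon^2\}=\varepsilon^n\operatorname{vol}\{L\leq1\}$.
A component of dimension $k$ contributes at least a constant times $\varepsilon^{2n-k}$ to this volume.
Hence $k\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besse}]
Consider a nondegenerate positive action.
By Lemma~\ref{lem:lagr} and Proposition~\ref{prop:lin}, there are a metric $g$ and a Killing field $\beta$ on $Q$, both determined by $(Y,\lambda,L)$, such that
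\begin{equation}\label{eq:model}
Y\cong T^*Q,\qquad L=|p|^2,\qquad Z=p\partial_p+\X_{p(\beta)}.
\end{equation}
Off the zero section, $\zeta$ is the time $\pi$ geodesic flow.
So for a unit covector $p$ at $x$ and $s>0$, the base point of $\zeta(x,sp)$ is $\exp_x(\pi p^\sharp)$.
Letting $s\to0$, we find that this point equals $\zeta(x)$ for every $p$.
Thus $Q$ is refocusing.

Conversely, let $(Q,g,\beta)$ be such a triple, and define $(Y,\lambda,L)$ by~\eqref{eq:model}.
The time $\pi$ geodesic flow on $T^*Q\setminus0$ covers the smooth involution $\zeta_0$, and it preserves the canonical $1$-form.
Hence it is the cotangent lift of $\zeta_0$, and it extends smoothly over the zero section.
It preserves $L$, so $\zeta_0$ is an isometry.
It also commutes with $Z$, because $\beta$ is Killing.
We get a slice datum with $Y_-=\emptyset$, in which $\zeta_+$ is determined by continuity.
The correspondence now follows from Theorem~\ref{thm:slice}.

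The components of $Q$ are invariant under $\zeta_0$, so they split the slice datum, and hence $M$, into pieces.
Each piece is connected, because $X=G\cdot Y$.
The set $\{h=0,\ e=f\}\subset M$ is represented by $\{L=1\}\subset Y$, where $\X_{e+f}=\X_{\sqrt L}$.
Finally, $\zeta$ is central and $X=G\cdot Y$.
So $\zeta^2$ acts trivially on $X$, and $\zeta$ does so exactly when $\zeta_0=\mathrm{id}$.
\end{proof}

\section{Rigidity of the Oscillator Action}
\label{sec:rigidity}

This section contains the main results.
We state them first, and then prove them through a series of lemmas.

\begin{theorem}[\textbf{Global Rigidity}]\label{thm:global}
Let a finite-dimensional Lie algebra $\g\supset\s$ act on a closed connected contact manifold $M^{2N-1}$, with $N\geq2$.
Assume that the action of $\s$ is positive and nondegenerate, and that every orbit of the flow of $e+f$ has prime period $2\pi$.
Then, for some $\beta\in\so(N)$, there is an isomorphism
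\[
(X,\omega,Z)\cong(\R^{2N}\setminus0,\ \rmd p\wedge\rmd q,\ Z_\beta)
\]
which takes $e,h,f$ to the functions~\eqref{eq:osc}.
It takes every Hamiltonian of $\g$ to a quadratic form commuting with $m_\beta$.
In particular, $M$ is the standard contact sphere.
\end{theorem}

\begin{theorem}[\textbf{Local Rigidity}]\label{thm:local}
Let $\g\subset\mathfrak{sp}(2N,\R)$, with $N\geq2$, be a semisimple subalgebra containing the functions~\eqref{eq:osc}, for instance one of those in~\eqref{eq:howe}.
Let $\g'$ be its centralizer.
Then every contact action of $\g$ on the standard sphere $S^{2N-1}$ which is sufficiently $C^2$-close to the linear action is conjugate, by a smooth contactomorphism, to the twist of the linear action by an element of $\g'$.
\end{theorem}

\begin{theorem}[\textbf{Flexibility of the Kepler Action}]\label{thm:kepler}
Let $n\geq2$.
\begin{enumerate}[label=(\arabic*)]
\item Every contact action of $\s$ on $S^*S^{n+1}$ which is sufficiently $C^2$-close to the Kepler action is positive and nondegenerate.
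It corresponds to a Zoll metric on $S^n$ of prime period $\pi$, with a Killing field.
\item Every smooth path of such pairs, starting from the round metric and the zero field, is realized by a smooth path of contact actions on $S^*S^{n+1}$ starting from the Kepler action.
\end{enumerate}
\end{theorem}

The Zoll metrics of revolution on $S^n$ depend on an odd function of one variable~\cite[Chapter 4]{Besse}.
Non-isometric metrics give non-conjugate actions.
So the Kepler action has an infinite-dimensional family of non-trivial deformations.

\begin{remark}\label{rem:equiv}
Theorem~\ref{thm:global} in turn implies the Wiedersehen Theorem.
Indeed, a manifold as in Theorem~\ref{thm:wieder} is refocusing, and its geodesics have prime period $2\pi$.
Consider the corresponding action, with $\beta=0$.
If $\exp(t(e+f))$ fixes $x\in X$, then it fixes $\mu(x)$.
So either $t\in\pi\Z$, or $h=0$ and $e=f$ at $x$.
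In the first case $t\in2\pi\Z$, because $\zeta$ acts freely on $Y$, and hence on $X$.
In the second case $t$ is a period of a geodesic, so again $t\in2\pi\Z$.
Theorem~\ref{thm:global} applies, and the metric is round by Theorem~\ref{thm:besse}.
\end{remark}

\subsection{Proof of global rigidity}

\begin{lemma}\label{lem:round}
A connected refocusing manifold whose geodesics all have prime period $2\pi$ is a unit sphere.
\end{lemma}

\begin{proof}
Recall that $\zeta_0$ is an isometric involution, with $\zeta_0\gamma(t)=\gamma(t+\pi)$ for every geodesic.
Suppose that it fixes a point $x$.
Its differential at $x$ has a unit eigenvector with eigenvalue $\pm1$, and the corresponding geodesic satisfies $\gamma(t+\pi)=\gamma(\pm t)$.
The plus sign gives period $\pi$, and the minus sign gives $\dot\gamma(\pi/2)=0$.
Both are impossible.

So the minimum $d$ of $\operatorname{dist}(x,\zeta_0x)$ is positive.
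Let $x$ realize it, and let $\gamma$ be a minimizing geodesic from $x$ to $\zeta_0x$, with midpoint $y$.
The broken geodesic from $y$ through $\zeta_0x$ to $\zeta_0y$ has length $d\leq\operatorname{dist}(y,\zeta_0y)$.
So it is unbroken, and $\zeta_0\gamma(t)=\gamma(t+d)$.
Then $\gamma$ has period $2d$, and therefore $d\geq\pi$.

It follows that every geodesic minimizes up to time $\pi$.
It does not minimize any further, since $\gamma(\pi+s)=\gamma(s-\pi)$.
Thus the cut locus of each point $x$ is $\{\zeta_0x\}$, at distance $\pi$, and Theorem~\ref{thm:wieder} applies.
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $u$ be a function on $\R^{2N}\setminus0$ with $Z_\beta u=u$ and $\{h,u\}=ku$, for some $k\in\R$.
Then $u$ is a quadratic form, and it commutes with $m_\beta$.
\end{lemma}

\begin{proof}
We may assume $u\neq0$.
We have $\X_h=q\partial_q-p\partial_p$.
Setting $d=1-k/2$, we get
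\[
(p\partial_p+\X_{m_\beta})u=d\,u,\qquad(q\partial_q+\X_{m_\beta})u=(2-d)u.
\]
The flow of $\X_{m_\beta}$ consists of rotations.
Apply Lemma~\ref{lem:taylor} to the vector bundles $\{q\neq0\}$ and $\{p\neq0\}$ over $\R^N\setminus0$.
We find that $\{m_\beta,u\}=0$ and $d\in\{0,1,2\}$.
Moreover, $u$ is a homogeneous polynomial of degree $d$ in $p$ for each $q\neq0$, and of degree $2-d$ in $q$ for each $p\neq0$.
The coefficients of the first polynomial are fixed linear combinations of the values $u(q,p_i)$ at finitely many $p_i\neq0$.
So they are homogeneous polynomials of degree $2-d$ in $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $(Q,g,\beta)$ be the triple given by Theorem~\ref{thm:besse}.
The geodesic flow of $Q$ is a restriction of the flow of $e+f$, so all geodesics have prime period $2\pi$.
By Lemma~\ref{lem:round}, $Q$ is the unit sphere $S^{N-1}$, and so $\beta\in\so(N)$.
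The twist of the oscillator action by $\beta$ has the same triple, and Theorem~\ref{thm:besse} provides the isomorphism.
Finally, $\g$ is a finite-dimensional $\s$-module, so it is spanned by eigenvectors of $\operatorname{ad}h$ with real eigenvalues.
Lemma~\ref{lem:quadratic} completes the proof.
\end{proof}

\subsection{Proof of local rigidity}

The hypotheses of Theorem~\ref{thm:global} are open conditions.
This needs an argument, since a small perturbation of a function usually destroys a critical manifold.

\begin{lemma}\label{lem:open}
Consider a nondegenerate positive action of $\s$ on a closed connected contact manifold $M^{2n+1}$, with $n\geq1$, and let $Q_0$ be the zero set of $f$.
\begin{enumerate}[label=(\arabic*)]
\item Every sufficiently $C^2$-close action is positive and nondegenerate, with zero set diffeomorphic to $Q_0$.
\item If all orbits of $e+f$ have the same prime period $T\in\{\pi,2\pi\}$, then this remains true for sufficiently $C^2$-close actions.
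\end{enumerate}
\end{lemma}

\begin{proof}
(1) Positivity is an open condition, so the perturbed Hamiltonian $f$ is again non-negative.
Fix a small tubular neighbourhood of $Q_0$.
On each normal disc, the perturbed $f$ has a unique critical point, which is a nondegenerate minimum.
These points form a submanifold $Q_1$ diffeomorphic to $Q_0$.
The zeros of $f$ are critical points, and they lie in the tubular neighbourhood.
So the zero set $S$ is a closed subset of $Q_1$.
It is enough to prove that $S=Q_1$, for then $f$ is Morse--Bott along $S$.

For any positive action consider
\[
W=\{h=0,\ e\geq f\}\subset M.
\]
This compact manifold with boundary is cut out transversally, because $\{h,e\}=2e$ and $\{h,e-f\}=2(e+f)$ do not vanish on it.
So its diffeomorphism type does not change under $C^1$-small perturbations.
For the unperturbed action it is a disc bundle over $Q_0$.

Rescaling to $e=\frac12$ identifies $W$ with $\{L\leq1\}\subset Y$, and $S$ with $\{L=0\}$.
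By the Liouville flow, each set $\{L\leq\varepsilon\}$ is a deformation retract of $W$.
The intersection of these sets is $S$.
By continuity of \v Cech cohomology,
\[
\check H^n(S;\Z/2)\cong H^n(W;\Z/2)\cong H^n(Q_0;\Z/2)\neq0.
\]
A proper closed subset of a closed connected $n$-manifold has no \v Cech cohomology in degree $n$.
Hence $S=Q_1$.

(2) By (1) and Theorem~\ref{thm:besse}, the perturbed flow of $e+f$ has period $2\pi$.
If $T=\pi$, its time $\pi$ map is an involution $C^1$-close to the identity, so it is the identity.
In both cases, then, $T$ is a period of the perturbed flow.
An orbit of prime period $T/k$, with $k\geq2$, closes up at some time in $[T/3,T/2]$.
At such times the unperturbed flow moves every point by a definite distance.
The same is true of any nearby flow, so there is no such orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For the linear action, $e+f$ generates the Hopf flow, with prime period $2\pi$.
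By Lemma~\ref{lem:open} and Theorem~\ref{thm:global}, a nearby action is a twist of a linear action.
The latter is given by a morphism $\rho':\g\to\mathfrak{sp}(2N,\R)$, which agrees with the inclusion $\rho$ on $\s$.
It remains to show that $\rho'$ is conjugate to $\rho$ in $\mathrm{Sp}(2N,\R)$.

Choose a Cartan subalgebra $\mathfrak t\subset\g$ containing $e+f$.
Then $\rho'(\mathfrak t)$ lies in the centralizer $\mathfrak u(N)$ of $e+f$.
So, in suitable unitary coordinates,
\[
\rho'(a)=\tfrac12\sum_{i=1}^Nw_i'(a)|z_i|^2,\qquad a\in\mathfrak t.
\]
The weights of the complexified representation are $\pm\sqrt{-1}\,w_i'$.
In particular, the $w_i'$ lie in a fixed lattice in $\mathfrak t^*$.
Integration over a simplex gives
\begin{equation}\label{eq:moments}
\int_{\{e+f\leq1\}\subset X}a^k\,\omega^N=c_{k,N}\,s_k\bigl(w'_1(a),\dots,w'_N(a)\bigr).
\end{equation}
Here $c_{k,N}>0$ is a universal constant, and $s_k$ is the complete homogeneous symmetric polynomial of degree $k$.

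The left-hand side of~\eqref{eq:moments} depends continuously on the action.
The right-hand side belongs to a discrete set of polynomials on $\mathfrak t$.
So, for actions close enough to the linear one and for all $k\leq N$, it takes the same value for $\rho'$ as for $\rho$.
These values determine the $w_i'$ up to order.
Hence $\rho'$ and $\rho$ have the same weights, and they are isomorphic as real representations.

Transporting $\omega$ by an isomorphism, we obtain two invariant symplectic forms on the representation $\rho$.
For both of them the Hamiltonian of $e+f$ is positive definite.
The same holds for their convex combinations, which are therefore nondegenerate.
The linear Moser argument gives a $\g$-equivariant linear symplectomorphism between the two forms.
So $\rho'$ is conjugate to $\rho$.
The conjugation preserves the radial vector field, and it takes the twisting element to an element of $\g'$.
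\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kepler}]
Part (1) follows from Lemma~\ref{lem:open}, Example~\ref{ex:kepler} and Theorem~\ref{thm:besse}.
For (2), a smooth path of pairs gives a smooth path of slice data on $T^*S^n$, with $\zeta_+=\mathrm{id}$.
The construction in the proof of Theorem~\ref{thm:slice} works with a parameter.
It produces a fibre bundle of closed contact manifolds over an interval, with a fibrewise action of $\s$, whose first fibre carries the Kepler action.
By Gray stability, this bundle is trivial as a bundle of contact manifolds.
\end{proof}

\appendix

\section{Linearization of Liouville Fields}
\label{sec:lin}

This appendix proves the normal form~\eqref{eq:model}.
We start with a version of Euler's theorem on homogeneous functions.

\begin{lemma}\label{lem:taylor}
Let $\psi_t$ be a flow of vector bundle automorphisms of $E\to B$, with relatively compact orbits.
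Let $u\neq0$ be a smooth function on $E$ such that $u(\rme^t\psi_tv)=\rme^{dt}u(v)$ for all $t$ and $v$.
Then $d$ is a non-negative integer, and $u$ is $\psi_t$-invariant and a homogeneous polynomial of degree $d$ on each fibre.
\end{lemma}

\begin{proof}
The $j$-th fibrewise Taylor coefficient of $u$ along the zero section satisfies $u_j\circ\psi_t=\rme^{(d-j)t}u_j$.
The orbits are relatively compact, so $u_j=0$ unless $j=d$, and $u_d$ is invariant.
Set $u_d=0$ if $d$ is not a non-negative integer.
Then $w=u-u_d$ is flat along the zero section, and
\[
w(v)=\rme^{dt}w(\rme^{-t}\psi_{-t}v)\longrightarrow0\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lin}
Let $(Y,\lambda,L)$ be a quadratic Liouville manifold.
Assume that $L\geq0$ is Morse--Bott along $Q=\{L=0\}$, and that $Q$ is Lagrangian.
Let $g$ be the metric whose dual is half the Hessian of $L$ on the normal bundle $TY|_Q/TQ\cong T^*Q$, and let $\beta=Z|_Q$.
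Then $\beta$ is a Killing field, and there is a symplectomorphism $Y\cong T^*Q$ under which $L=|p|^2$ and $Z=p\partial_p+\X_{p(\beta)}$.
\end{proposition}

\begin{proof}
The flow $\phi_t$ preserves $Q$.
Let $\psi_t$ be the cotangent lift of its restriction to $Q$.
Since $\phi_t$ multiplies $\omega$ by $\rme^t$, it acts on the normal bundle as $\phi^0_t=\rme^t\psi_t$.
It multiplies $L$ by $\rme^{2t}$, so $\psi_t$ preserves the dual metric, and $\beta$ is Killing.
The generator of $\phi_t^0$ is the Liouville field $Z^0=p\partial_p+\X_{p(\beta)}$.

By Weinstein's neighbourhood theorem, identify a neighbourhood of $Q$ in $Y$ with a disc bundle $U\subset T^*Q$.
The field $Z-Z^0$ is symplectic and vanishes along $Q$.
So $Z-Z^0=\X_u$, for a function $u=O(|p|^2)$.
For $t\geq0$, the field $V_t=(\phi_t^0)_*\X_u$ is defined on $U$, and its Hamiltonian is $\rme^t\,u\circ\phi^0_{-t}$.
The isometries of $Q$ form a compact group, and $u$ vanishes to second order along $Q$.
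Hence, after shrinking $U$,
\[
\|V_t\|_{C^k(U)}\leq C_k\rme^{-t}\quad\text{for all }k,\qquad\text{and}\qquad V_t|_Q=0.
\]
So the flow $\Psi_t$ of the time-dependent field $-V_t$ exists for all $t\geq0$ on a smaller neighbourhood of $Q$.
It converges there, with all derivatives, to a symplectic embedding $\Psi$ that fixes $Q$ pointwise.

Differentiation in $t$ shows that $\Psi_t=\phi_t^0\circ\phi_{-t}$.
Thus $\Psi_t\circ\phi_s=\phi_s^0\circ\Psi_{t-s}$, and in the limit $\Psi\circ\phi_s=\phi^0_s\circ\Psi$ near $Q$.
Both backward flows bring every point into any given neighbourhood of $Q$.
For $\phi_t$ this holds because $L$ is proper and $L\circ\phi_{-t}=\rme^{-2t}L$.
So $\Psi$ extends uniquely to a symplectomorphism $Y\to T^*Q$ that intertwines the flows.

By Lemma~\ref{lem:taylor}, the function $L\circ\Psi^{-1}$ is fibrewise quadratic.
As $\Psi$ is symplectic and fixes $Q$ pointwise, it induces the identity on the normal bundle.
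Therefore $L\circ\Psi^{-1}=|p|^2$.
\end{proof}

\end{document}
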